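\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Res{\operatorname*{Res}}

\begin{document}
\title[Wilton ripples of all orders]{Wilton ripples of all orders and the symmetry of small capillary-gravity waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 76B15; Secondary 35B32, 76B45}
\keywords{Capillary-gravity waves, Wilton ripples, resonance, symmetry, Stokes expansion}

\begin{abstract}
In 1915, Wilton studied periodic water waves whose fundamental mode travels at the same speed as one of its harmonics. The bifurcation at such a resonance, and more generally at a resonance of two wave numbers $M$ and $N$, depends on a Taylor coefficient of order $M+N$ that is given only by a non-linear recursion. For the full irrotational capillary-gravity problem we prove (1) that $1:N$ Wilton ripples exist at fixed surface tension for every $N\ge2$ and every depth, finite or infinite, with an $N$-th harmonic of exact order $\max\{1,N-2\}$ in the amplitude, (2) that every $M:N$ coefficient vanishes for at most finitely many depths, and (3) that in finite depth all small periodic waves are symmetric, unless the Bond number belongs to a countable set of transcendental numbers. The first result solves a problem recorded by Creedon. The second is obtained by continuation to an imaginary depth, where it reduces to a congruence modulo~$16$.
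\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

A two-dimensional irrotational wave of period $2\pi$, travelling on water of depth $h\in(0,\infty]$, is described by a profile $\eta(x)$ of mean zero that satisfies Bernoulli's equation
\begin{equation}\label{eq:WW}
\frac\la2\,|\nabla\psi|^2\big|_{y=\eta}+g\eta-\frac{\eta_{xx}}{(1+\eta_x^2)^{3/2}}=\text{const}.
\end{equation}
We have divided by the surface tension, so that $g>0$ and $\la>0$ stand for gravity and squared wave speed relative to it. The Bond number is then $1/(gh^2)$. The stream function $\psi$ is periodic and harmonic in $-h<y<\eta(x)$, and it is constant on the surface. On the bed it equals $-h$, and $\psi_y$ has mean~$1$ there. If $h=\infty$, we require instead that $\psi-y\to0$ as $y\to-\infty$.

The linearisation of \eqref{eq:WW} at $\eta=0$ has the symbol
\begin{equation}\label{eq:L}
L(k)=g+k^2-\la\ka_k,\qquad\text{where }\ka_k=k\coth kh.
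\end{equation}
For given $h$ and coprime positive integers $M<N$, there is exactly one pair $(g,\la)$ with $L(M)=L(N)=0$. This is the {\it $M:N$ resonance}. Near it, small solutions have the form
$$
\eta=Ae^{iMx}+\bar Ae^{-iMx}+Be^{iNx}+\bar Be^{-iNx}+\cdots,
$$
and they correspond to the critical points of a function of $A$ and $B$. The first terms of this function that involve the phases of the two modes are
$$
\Ga_{M,N}(h)\,\big(A^N\bar B^M+\bar A^NB^M\big).
$$
We call $\Ga_{M,N}(h)$ the {\it resonant coefficient}; see Section~\ref{sec:2} for the precise definition. For example, $\Ga_{1,N}(\infty)$ equals $3$, $\frac{123}2$, $\frac{1565}2$ for $N=2,3,4$. Two questions depend on these numbers:

\begin{enumerate}
\item[(a)] At the $1:N$ resonance, with $g$ and $h$ held fixed, is there a branch of waves containing both $\cos x$ and $\cos Nx$, and at which order in the amplitude does $\cos Nx$ appear?
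\item[(b)] Is every small periodic wave symmetric about a vertical line?
\end{enumerate}

The waves in Question~(a) are named after Wilton~\cite{Wi}. Chen and Saffman~\cite{CS} studied resonant waves by formal expansions, and Reeder and Shinbrot~\cite{RS} gave a rigorous construction for $N=2$. The bifurcation equations were analysed further by Toland and Jones~\cite{TJ,Jo} and by Okamoto and Sh\=oji~\cite{OS}. The variational methods of Craig and Nicholls~\cite{CN} and of Barbieri, Berti, Maspero and Mazzucchelli~\cite{BBMM} yield small waves at resonances without any non-degeneracy condition, but they do not determine the size of the resonant harmonic. Creedon~\cite{Cr} answered the analogue of Question~(a) for the Kawahara equation, for all~$N$, by following the leading term of each harmonic. In the introduction of \cite{Cr} he records the case of the water wave equations as an open problem.

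As for Question~(b), Zufiria~\cite{Zu} found asymmetric waves in a weakly non-linear model, where they arise by secondary bifurcation. M{\ae}hlen and Svensson Seth~\cite{MS} proved that the capillary-gravity Whitham equation has arbitrarily small asymmetric solutions. For water waves, a non-existence statement appears in \cite[Theorem~4.5]{OS}. Its scope in finite depth is questioned by Svensson Seth~\cite{Se}, who shows that the resonant coefficient is decisive. If it is non-zero, then all small waves near the resonance are symmetric, whereas a transversal zero produces asymmetric ones. We know of no earlier proof that $\Ga_{M,N}$ is not identically zero for every pair $(M,N)$.

Our results are summarised in the following statement (see Theorems~\ref{thm:pos}, \ref{thm:Wilton}, \ref{thm:pole}, and~\ref{thm:sym}).

\begin{theorem}\label{thm:main}
{\em(1)} Let $N\ge2$ and $0<h\le\infty$, and fix $g$ at its value for the $1:N$ resonance. Then \eqref{eq:WW} has a family of even solutions
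$$
\eta=2A\cos x+2B(A)\cos Nx+O(A^2),\qquad\la=\la(A),
$$
which is analytic in the small real parameter $A$. Here the remainder is orthogonal to $\cos x$ and $\cos Nx$, and $B(A)$ has a zero of exact order $\max\{1,N-2\}$ at $A=0$.

{\em(2)} For all coprime $M<N$, the coefficient $\Ga_{M,N}(h)$ is a non-zero rational function of $e^h$ with rational coefficients. For $M=1$ it is positive for all $h\in(0,\infty]$.

{\em(3)} Let $h$ be finite. Outside a countable set of pairs $(g,h)$, all small solutions of \eqref{eq:WW} are symmetric. This holds in particular whenever the Bond number $1/(gh^2)$, or the ratio $h/(2\pi)$ of depth to period, is an algebraic number.
\end{theorem}

In Part~(3), ``all small solutions are symmetric'' means that, for every $\la_0>0$, all solutions $(\eta,\la)$ in some neighbourhood of $(0,\la_0)$ in $C^{2,1/2}\times\R$ become even after a translation. The two quantities named there are invariant under scaling, so the choice of the period $2\pi$ is no restriction.

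Section~\ref{sec:2} recalls the reduction to finitely many variables, and Section~\ref{sec:3} turns the definition of $\Ga_{M,N}$ into a finite recursion. Part~(1) occupies the three sections after that. In Section~\ref{sec:4} we find a variable in which, for $M=1$, all terms of the recursion have the same sign. Section~\ref{sec:5} determines the sign of a cubic coefficient, and Section~\ref{sec:6} constructs the ripples.

For $M\ge2$ this sign argument is not available, and we let $h$ tend to $i\pi/n$, where $n\in\{M,N\}$ is odd. In the limit, one mode obeys the equation of a static meniscus and the other obeys a shallow water equation. The leading Laurent coefficient of $\Ga_{M,N}$ is a product of two numbers, one from each equation. We show in Section~\ref{sec:7} that neither is zero, by a $2$-adic argument and by Lagrange inversion, respectively. The factorisation itself is proved in Section~\ref{sec:8}. Part~(3) follows in Section~\ref{sec:9}, and Section~\ref{sec:10} describes what we leave undecided.

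\section{The bifurcation equations}\label{sec:2}

This section contains standard material; compare \cite{BBMM,CN,Se}. We write $\langle f\rangle$ for the mean of a periodic function~$f$.

The function $\ka_k$ is increasing and strictly concave in $k^2$. For finite $h$ this follows from the expansion
$$
\ka_k=\frac1h+\frac2h\sum_{j\ge1}\frac{k^2}{k^2+\tau_j},\qquad\tau_j=\Big(\frac{j\pi}h\Big)^2.
$$
Hence $L$ has at most two positive zeros. These are $M$ and $N$ precisely when
\begin{equation}\label{eq:par}
\la=\frac{N^2-M^2}{\ka_N-\ka_M},\qquad g=\la\ka_M-M^2=\la\ka_N-N^2.
\end{equation}
Taking a second divided difference in $k^2$, we then obtain
\begin{equation}\label{eq:Lfac}
L(k)=(k^2-M^2)(k^2-N^2)\,\frac{2\la}h\sum_{j\ge1}\frac{\tau_j}{(M^2+\tau_j)(N^2+\tau_j)(k^2+\tau_j)}.
\end{equation}
Letting $k\to0$ shows that the number $g$ in \eqref{eq:par} is positive. For $h=\infty$ we have $\la=M+N$, $g=MN$, and $L(k)=(|k|-M)(|k|-N)$.

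Let $F(\eta,\la)$ be the left-hand side of \eqref{eq:WW} minus its mean. For each integer $s\ge2$, this is an analytic map from small functions of mean zero in $C^{s,1/2}$ to functions of mean zero in $C^{s-2,1/2}$, as one sees by flattening the domain. Its derivative at $\eta=0$ is the Fredholm operator with symbol~\eqref{eq:L}.

Let $Q(\eta)$ be the value of $\psi$ on the surface. A variation $\dot\eta$ gives $\dot\psi=\dot Q-\psi_y\dot\eta$ there, and Green's identity for $\psi$ and $\dot\psi$ yields $\dot Q=\langle|\nabla\psi|^2\dot\eta\rangle$. Thus $F$ is the gradient of
\begin{equation}\label{eq:J}
J(\eta,\la)=\tfrac\la2Q(\eta)+\big\langle\tfrac g2\eta^2+\sqrt{1+\eta_x^2}-1\big\rangle.
\end{equation}

Fix $g$ as in \eqref{eq:par}, and let $\mu$ be the deviation of $\la$ from its value there. For small $A,B,\mu$, the implicit function theorem provides a unique small $\eta$ whose Fourier coefficients at $M$ and $N$ are $A$ and $B$, and for which $F$ contains only the modes $\pm M$ and $\pm N$. Let $\Phi(A,B,\mu)$ be the value of $J$ at this~$\eta$. Then
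\begin{equation}\label{eq:grad}
F=\Phi_{\bar A}e^{iMx}+\Phi_Ae^{-iMx}+\Phi_{\bar B}e^{iNx}+\Phi_Be^{-iNx}.
\end{equation}
So the small solutions of \eqref{eq:WW} are given by the critical points of $\Phi(\cdot,\cdot,\mu)$.

The construction commutes with translations and with $x\mapsto-x$. In particular, real $A$ and $B$ give even profiles. Since $M$ and $N$ are coprime, it also follows that
\begin{equation}\label{eq:Phi}
\Phi=\phi_0+\sum_{j\ge1}\phi_j\cdot\big((A^N\bar B^M)^j+(\bar A^NB^M)^j\big),
\end{equation}
where the $\phi_j$ are real power series in $|A|^2$, $|B|^2$, and $\mu$. We define $\Ga_{M,N}(h)$ to be the constant term of~$\phi_1$.

\section{A recursive procedure for the coefficient $\Ga_{M,N}(h)$}\label{sec:3}

Only a small part of the Taylor series of $\eta$ contributes to $\Ga_{M,N}$. Proposition~\ref{prop:rec} below gives closed equations for that part. Except in Sections~\ref{sec:6} and~\ref{sec:9}, both $g$ and $\la$ have the values~\eqref{eq:par} from now on.

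Let $\{m,n\}=\{M,N\}$, in either order but with $n\ge2$, and put
$$
\mathcal R=\C[a,b]/(a^{n+1},b^m).
$$
We regard $a$ and $b$ as multiples of $e^{m\xi}$ and $e^{-n\xi}$, where $\xi=ix$. The monomial $a^jb^l$ has the {\it frequency} $k=jm-ln$. A prime denotes $d/d\xi$, which multiplies this monomial by~$k$. The shift $f(\xi+s)$ of $f\in\mathcal R$ is obtained by substituting $ae^{ms}$ for $a$ and $be^{-ns}$ for~$b$.

By coprimality, the only monomial in $\mathcal R$ of frequency zero is~$1$. Likewise, the only ones with frequency in $\{\pm m,\pm n\}$ are $a$, $b$, and $a^nb^{m-1}$. If $m=1$, then $b=0$ and is to be ignored.

\begin{proposition}\label{prop:rec}
Let $0<h<\infty$. There are unique $\eta,w\in\mathcal R$ without constant term, and a unique number $\Ga$, such that the coefficients of $a$, $b$, $a^nb^{m-1}$ in $\eta$ are $1,1,0$, and
\begin{gather}
2\eta+w(\xi+h+\eta)-w(\xi-h-\eta)=0,\label{eq:K}\\
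\tfrac\la2\big((1+w'(\xi+h+\eta))(1+w'(\xi-h-\eta))-1\big)+g\eta+\mathcal C(\eta)=m\Ga a^nb^{m-1},\label{eq:B}
\end{gather}
where $\mathcal C(\eta)=\eta''(1-\eta'^2)^{-3/2}$. We have $\Ga=\Ga_{M,N}(h)$. This number and all coefficients of $\eta$ and $w$ belong to the field of rational functions $\Q(e^h)$.

If $h=\infty$ and $m=1$, then $\Ga_{1,N}(\infty)$ is determined in the same way, with $\xi+h+\eta$ replaced by $\xi+\eta$ and the terms evaluated at $\xi-h-\eta$ replaced by zero.
\end{proposition}

\begin{proof}
Rename the amplitudes so that $A$ belongs to $m$ and $B$ to~$n$. Take the profile of Section~\ref{sec:2} at $\mu=0$ together with its stream function, and expand both in $A,\bar A,B,\bar B$. Reduce modulo $\bar A$, $B$, $A^{n+1}$, and $\bar B^m$. By translation invariance, what remains is a polynomial in $a=Ae^{imx}$ and $b=\bar Be^{-inx}$. Quantities independent of $x$, such as $Q$, reduce to their values at $\eta=0$.

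A Taylor coefficient of $\psi-y$ of frequency $k\ne0$ is harmonic and vanishes on the bed. It is therefore a multiple of $e^{k\xi}\sinh k(y+h)$, so that
$$
\psi=y+\tfrac12\big(w(\xi+h+y)-w(\xi-h-y)\big)
$$
for some $w\in\mathcal R$. This gives
$$
|\nabla\psi|^2=\psi_y^2-\psi_\xi^2=(1+w'(\xi+h+y))(1+w'(\xi-h-y)).
$$
The reduction can be performed in $C^{s,1/2}$ for any $s$, so Taylor's formula allows us to substitute $y=\eta$. The condition $\psi=Q$ becomes \eqref{eq:K}, and \eqref{eq:grad} becomes \eqref{eq:B} with $\Ga=\Ga_{M,N}(h)$. For $h=\infty$ and $m=1$ all frequencies are positive, and the same argument applies with $\psi=y+\frac12w(\xi+y)$.

Now compare coefficients of a monomial $a^jb^l$ of frequency $k\ne0$. We get
\begin{equation}\label{eq:lin}
\eta_{jl}+\sinh(kh)\,w_{jl}=\cdots,\qquad(g+k^2)\,\eta_{jl}+\la k\cosh(kh)\,w_{jl}=\cdots.
\end{equation}
Apart from the term $m\Ga$, the right-hand sides involve only coefficients of proper divisors of $a^jb^l$. The determinant is $-\sinh(kh)L(k)$, and it vanishes only for $a$, $b$, and $a^nb^{m-1}$. For these three monomials $\eta_{jl}$ is prescribed, and the first equation gives $w_{jl}$. For the last of them, the second equation gives~$\Ga$. This proves uniqueness and rationality.
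\end{proof}

\section{The coefficient $\Ga_{1,N}(h)$ for positive depth}\label{sec:4}

The terms in \eqref{eq:lin} have mixed signs, even for $M=1$. We remove this difficulty by passing to the variables of Levi-Civita~\cite{LC} and then taking the defect of the surface speed as the unknown.

\begin{theorem}\label{thm:pos}
For all $N\ge2$ and $0<h\le\infty$, we have $\Ga_{1,N}(h)>0$.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:rec} with $m=1$ and $n=N$. Put $W(\xi)=\xi+w(\xi)$, and let $X$ be the inverse substitution. For finite $h$, Equation~\eqref{eq:K} says that there is an $s=\xi+O(a)$ with
$$
W(\xi\pm(h+\eta))=s\pm h,\qquad\text{that is,}\qquad\xi\pm(h+\eta)=X(s\pm h).
$$
For $h=\infty$ we take $s=\xi-\eta=W(\xi+\eta)$. Our new variable is $z=ae^{s-\xi}=a+O(a^2)$, and we write $\theta=d/ds=z\,d/dz$. All identities below hold modulo $z^{N+1}$.

Define series $\si,\delta$ without constant term by $\theta(\xi\pm\eta)=e^{\si\pm\delta}$. Let $\mathcal T$ be the operator that multiplies $z^k$ by $\tanh kh$. For finite $h$ we have $\si\pm\delta=\log X'(s\pm h)$, whence $\delta=\mathcal T\si$. For $h=\infty$ we have $\delta=\si$, which is the same relation. The product in \eqref{eq:B} equals $e^{-2\si}$. Furthermore,
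$$
\theta\eta=e^\si\sinh\delta,\qquad\eta'=\tanh\delta,\qquad\mathcal C(\eta)=(\sinh\delta)'=e^{-\si}\theta\delta.
$$

Set $p=1-e^{-\si}=\sum p_kz^k$, so that $\si=\sum_{j\ge1}p^j/j=\sum\si_kz^k$. Equation~\eqref{eq:B} takes the form
\begin{equation}\label{eq:p}
(-\la+g\theta^{-1}\mathcal T+\theta\mathcal T)\,p+\mathcal N=\Ga z^N,
\end{equation}
where
$$
\mathcal N=\frac\la2p^2+g\,\theta^{-1}\Big(\frac{\sinh\mathcal T\si}{1-p}-\mathcal Tp\Big)+\big((1-p)\mathcal T\theta\si-\mathcal T\theta p\big).
$$
The coefficient $\mathcal N_k$ of $z^k$ in $\mathcal N$ is a polynomial in $p_1,\dots,p_{k-1}$, and we claim that this polynomial has non-negative coefficients. For the first two summands this is evident. Since $\theta p=(1-p)\theta\si$, the third summand equals $\mathcal T(p\,\theta\si)-p\,\mathcal T\theta\si$. Its $k$-th coefficient is
$$
\sum_{j=1}^{k-1}(\tanh kh-\tanh jh)\,j\si_j\,p_{k-j},
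$$
and the claim follows because $\tanh$ is increasing. Owing to the term $\frac\la2p^2$, we have $\mathcal N_k>0$ whenever $k\ge2$ and $p_1,\dots,p_{k-1}$ are positive.

The linear operator in \eqref{eq:p} multiplies $z^k$ by $L(k)/\ka_k$. From $\eta=z+O(z^2)$ we get $p_1=\coth h>0$. For $1<k<N$ we have $L(k)<0$, so induction gives $p_k=-\ka_k\mathcal N_k/L(k)>0$. Finally $L(N)=0$, and therefore $\Ga=\mathcal N_N>0$.
\end{proof}

\section{The cubic coefficient of the $1:N$ resonance for $N\ge4$}\label{sec:5}

For $M=1$, the series $\phi_0$ in \eqref{eq:Phi} begins with
\begin{equation}\label{eq:phi0}
\phi_0=-\mu\big(\ka_1|A|^2+\ka_N|B|^2\big)+\al_1|A|^4+\al_2|A|^2|B|^2+\al_3|B|^4+\cdots.
\end{equation}
We put
$$
t=\ka_N/\ka_1\qquad\text{and}\qquad P=P_N(h)=\al_2-2t\al_1.
$$
The number $P$ measures how fast the two modes move out of resonance as the amplitude grows. Lemma~\ref{lem:P} evaluates it, and Proposition~\ref{prop:P} shows that it is negative. Throughout this section $N\ge4$, and we use the abbreviations
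\begin{gather*}
u=\ka_1^2,\qquad v=3u-1,\qquad\Sigma=\ka_N^2-N^2,\\
\ell=-L(2),\qquad\ell_\pm=\pm L(N\pm1),\qquad\om=\ell_+-\ell_-,\qquad Y=\ell+2-t.
\end{gather*}
By \eqref{eq:Lfac}, the numbers $\ell$, $\ell_+$, $\ell_-$ are positive.

\begin{lemma}\label{lem:P}
We have $P_N(\infty)=-5N^2-N/2$. For finite $h$, we have
\begin{equation}\label{eq:P}
P=P_0+\la^2\Big(\Delta-\frac{tv^2}{2\ell}\Big),\qquad\Delta=\om\Big(\frac{g^2}{\ell_-\ell_+}-\frac{u^2t^2}{N^2}\Big),
\end{equation}
where
$$
P_0=-(2-\om)(\ka_1+\ka_N)^2+\frac{2(N^2-1)}{t-1}\big(1-(t+2)\Sigma\big)-3N^2+\frac32t.
$$
\end{lemma}

\begin{proof}
Let $K$ be the Fourier multiplier that has the symbol $\ka_k$ for $k\ne0$ and annihilates constants. Let $f$ be the formal trace of $\psi-y$ on $y=0$. It has mean zero, and the surface condition reads
$$
f+\eta Kf-\tfrac12\eta^2f_{xx}-\tfrac16\eta^3Kf_{xx}+\cdots=Q-\eta.
$$
Solving by iteration and integrating by parts, we find that, up to terms of degree five,
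$$
Q=\big\langle-\eta K\eta+\eta\big((K\eta)^2-\eta_x^2\big)-(\eta K\eta)\,K(\eta K\eta)-\eta^2\eta_{xx}K\eta\big\rangle.
$$
We insert this into \eqref{eq:J} and eliminate the modes $2$ and $N\pm1$. Since $\ka_1\ka_2=u+1$, the result is
\begin{align*}
\al_1&=\la\ka_1(2-u)-\frac34+\frac{\la^2v^2}{4\ell},\\
\al_2&=2\la\big(\ka_1+2\ka_N+N^2\ka_N+2N^2\ka_1\big)-\la(\ka_1+\ka_N)^2(\ka_{N+1}+\ka_{N-1})\\
&\qquad-3N^2+\la^2\Big(\frac{v_-^2}{\ell_-}-\frac{v_+^2}{\ell_+}\Big),
\end{align*}
where $v_\pm=\ka_1\ka_N+(\ka_1+\ka_N)\ka_{N\pm1}-(N^2\pm N+1)$. For $h=\infty$ we have $\ka_k=k$, $\la=N+1$, $\ell=\ell_-=N-2$, and $\ell_+=N$. This gives the first assertion.

Let $h$ be finite, so that $1<t<N$. From $L(k)=k^2-1-\la(\ka_k-\ka_1)$ we get
\begin{equation}\label{eq:id1}
\la=(3+\ell)\ka_1,\qquad g=v+\ell u,\qquad N^2-1=(3+\ell)(t-1)u.
\end{equation}
The addition theorem for $\coth$ gives $\ka_1\ka_{N\pm1}=(N\pm1)(ut\pm N)/(N\pm t)$. Together with \eqref{eq:id1}, this yields
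\begin{equation}\label{eq:id2}
\ell_\pm=N\Big(1-\frac{(N\pm1)Y}{N\pm t}\Big),\qquad v_\pm=g+\frac{ut}N\,\ell_\pm.
\end{equation}
The second identity shows that $v_-^2/\ell_--v_+^2/\ell_+=\Delta$. The remaining terms of $\al_2-2t\al_1$ take the stated form because
$$
\la(\ka_{N+1}+\ka_{N-1})=2\la\ka_N+2-\om\qquad\text{and}\qquad\la\ka_1=\frac{N^2-1}{t-1}.
$$
This proves \eqref{eq:P}.
\end{proof}

\begin{proposition}\label{prop:P}
For all $N\ge4$ and $0<h\le\infty$, we have $P_N(h)<0$.
\end{proposition}

\begin{proof}
We may assume that $h$ is finite. By \eqref{eq:id1} and \eqref{eq:id2},
\begin{equation}\label{eq:id3}
\Sigma=ut^2-N^2=u\big(1-(t-1)Y\big)-1,\qquad\om=\frac{2N^2(t-1)Y}{N^2-t^2}.
\end{equation}
Since $\Sigma=N^2/\sinh^2Nh$ lies strictly between $0$ and $u-1=1/\sinh^2h$, we have
$$
\frac1u<\frac{t^2}{N^2}<\frac{1+\Sigma}u=1-(t-1)Y<1.
$$
Moreover, $\ell_->0$ implies $Y<1$. Hence
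\begin{equation}\label{eq:ineq}
0<\om<2,\qquad0<Y<\frac1{t-1},\qquad\ell<t-1,\qquad\frac1u<\frac{t^2}{N^2}.
\end{equation}

We first show that $P_0<0$. If $t\ge\frac74$, then $P_0<\frac83(N^2-1)-3N^2+\frac32N<0$. If $t<\frac74$, then \eqref{eq:id1} and \eqref{eq:ineq} give $u>\frac{16}3$, and \eqref{eq:id3} gives $\Sigma>\frac13$. Thus $1-(t+2)\Sigma<0$, and again $P_0<0$.

It remains to prove that
\begin{equation}\label{eq:goal}
2\ell\Delta\le tv^2.
\end{equation}
Put $E=2\ell\om/(\ell_-\ell_+)$. In the first two of the following cases we prove the stronger inequality $Eg^2\le tv^2$.

\medskip
{\sc Case 1: $N=4$ or $N=5$.} For $N=4$, the multiple angle formulae give
\begin{gather*}
t=\frac{u^2+6u+1}{u(u+1)},\qquad\ell=\frac{12}{5u+1},\qquad g=\frac{15u^2+10u-1}{5u+1},\\
E=\frac{4(5u+1)(5u^2-2u+1)}{(7u-1)(15u^2+1)}.
\end{gather*}
So we need the non-negativity of
\begin{multline*}
(5u+1)(7u-1)(15u^2+1)(u^2+6u+1)(3u-1)^2\\
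-4u(u+1)(5u^2-2u+1)(15u^2+10u-1)^2
\end{multline*}
for $u\ge1$. In ascending powers of $u-1$, its coefficients are
$$
0,\ 19200,\ 112256,\ 274656,\ 360432,\ 268048,\ 107560,\ 18570,\ 225.
$$
For $N=5$, we have
\begin{gather*}
t=\frac{5(u^2+10u+5)}{5u^2+10u+1},\qquad\ell=\frac{3(7u+1)}{u(5u+3)},\qquad g=\frac{5u(3u+5)}{5u+3},\\
E=\frac{4(7u+1)(5u+3)(5u-1)(5u^2+3)}{(15u^2+1)(385u^3+165u^2+99u-9)}.
\end{gather*}
The relevant polynomial is now
\begin{multline*}
(5u+3)(15u^2+1)(385u^3+165u^2+99u-9)(u^2+10u+5)(3u-1)^2\\
-20u^2(3u+5)^2(7u+1)(5u-1)(5u^2+3)(5u^2+10u+1),
\end{multline*}
and its coefficients in powers of $u-1$ are
\begin{multline*}
0,\ 7077888,\ 48824320,\ 146960384,\ 252733440,\ 272506368,\\
189580160,\ 83853840,\ 22043600,\ 2885550,\ 102375.
\end{multline*}

\medskip
{\sc Case 2: $N\ge6$ and $t\le3$.} The sum in \eqref{eq:Lfac} decreases with $k$. Consequently,
$$
r:=\frac{\ell_-}{\ell_+}\ge\frac{(N-2)(2N-1)}{(N+2)(2N+1)}.
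$$
By \eqref{eq:id2} we have $2N^2\ell=(N-2)(N+t)\ell_+-(N+2)(N-t)\ell_-$. Therefore
$$
E=\frac{1-r}r\cdot\frac{(N-2)(N+t)-r(N+2)(N-t)}{N^2}\le\frac{20(2t+1)}{4N^2-1},
$$
since both factors are positive and decreasing in~$r$. Next, \eqref{eq:ineq} gives $u>4$, so that $g/v=1+\ell u/(3u-1)<(4t+7)/11$. Hence
$$
\frac{Eg^2}{v^2}\le\frac{20(2t+1)(4t+7)^2}{143\cdot121}.
$$
The right-hand side is convex in $t$, and it is smaller than $t$ at $t=1$ and at $t=3$. It is thus smaller than $t$ on the whole interval.

\medskip
{\sc Case 3: $N\ge6$ and $t\ge3$.} By \eqref{eq:id2} and the bound $(t-1)Y<1-t^2/N^2$, we have
$$
\ell_\pm>\frac{N(t-2)+t/N}{t-1}\pm1,\qquad\text{and hence}\qquad\ell_-\ell_+>\frac{N^2(t-2)^2}{(t-1)^2}.
$$
Furthermore, $u>v/3$, $\ell<t-\frac32$, and
$$
\frac gv\le1+\frac\ell2=\frac{t+Y}2<\frac{t^2-t+1}{2(t-1)}.
$$
As $0<\om<2$, it follows that $\Delta<v^2f(t)/(2N^2)$, where
$$
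f(t)=\Big(\frac{t^2-t+1}{t-2}\Big)^2-\frac49t^2=\frac59t^2+2t+7+\frac{18}{t-2}+\frac9{(t-2)^2}.
$$
So it suffices to check that $f(t)\le N^2t/(t-\frac32)$. For $3\le t\le6$, convexity gives $f(t)\le45$, while the right-hand side is at least~$48$. For $6\le t<N$, we have
$$
f(t)\le\tfrac59t^2+2t+13\le t^2+\tfrac32t<\frac{t^3}{t-\frac32}<\frac{N^2t}{t-\frac32}.
$$
This establishes \eqref{eq:goal} in all cases.
\end{proof}

\section{Wilton ripples of arbitrary order}\label{sec:6}

With the signs of $\Ga_{1,N}$ and $P_N$ known, Part~(1) of Theorem~\ref{thm:main} follows from the implicit function theorem.

\begin{theorem}\label{thm:Wilton}
Let $N\ge2$ and $0<h\le\infty$. At the $1:N$ resonance there are real-analytic functions $B(A)$ and $\mu(A)$, vanishing at $A=0$, that give even solutions of \eqref{eq:WW} for all small real~$A$. If $N\le3$, then $B'(0)\ne0$. If $N\ge4$, then
\begin{equation}\label{eq:BA}
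B(A)=-\frac{\Ga_{1,N}(h)}{P_N(h)}\,A^{N-2}+O(A^{N-1}),
\end{equation}
and the leading coefficient is positive.
\end{theorem}

\begin{proof}
Write $\Ga=\Ga_{1,N}(h)$, which is positive by Theorem~\ref{thm:pos}. By the reflection symmetry, it suffices to find critical points of the restriction of $\Phi$ to real $A$ and~$B$. Subscripts now denote derivatives of this restriction.

Let $N\ge3$, and substitute $B=\rho A$ and $\mu=\nu A^2$. By \eqref{eq:Phi} and \eqref{eq:phi0}, the functions $\Phi_A/(2A^3)$ and $\Phi_B/(2A^3)$ are analytic in $(A,\rho,\nu)$. At $A=0$ they equal
$$
-\ka_1\nu+2\al_1+\al_2\rho^2+3\chi\Ga\rho\qquad\text{and}\qquad-\ka_N\nu\rho+\al_2\rho+2\al_3\rho^3+\chi\Ga,
$$
where $\chi=1$ for $N=3$ and $\chi=0$ otherwise. We solve the first equation for~$\nu$. The second becomes an analytic equation $G(A,\rho)=0$ with
$$
G(0,\rho)=\chi\Ga\,(1-3t\rho^2)+P\rho+(2\al_3-t\al_2)\rho^3.
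$$

If $N\ge4$, then $\rho=0$ is a simple root by Proposition~\ref{prop:P}, and it continues to an analytic function $\rho(A)$. At $B=0$ we have $\Phi_B=2\phi_1A^N$, so that $G(A,0)=\Ga A^{N-3}(1+O(A^2))$. This proves~\eqref{eq:BA}.

If $N=3$, then the coefficients of $\rho^0$ and $\rho^2$ in $G(0,\rho)$ are non-zero and of opposite signs. Thus $G(0,\rho)$ is either a quadratic with two distinct real roots, or a cubic that is not a multiple of a cube. In both cases it has a simple real root, which is non-zero and again continues analytically.

If $N=2$, we substitute $B=\rho A$ and $\mu=\nu A$, and divide by $2A^2$. The same procedure leads to $G(0,\rho)=\Ga\,(1-2t\rho^2)$. Its two simple roots give the two branches of~\cite{RS}.
\end{proof}

\section{Two auxiliary non-vanishing results}\label{sec:7}

In this section and the next, $m,n\ge2$ are coprime and $\ga=n^2-m^2$. We write $[b^j]f$ for the coefficient of $b^j$ in~$f$. We put $\zeta=e^{2\pi im/n}$, and $\hat f$ denotes the result of replacing $a$ by $\zeta a$ in~$f$.

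Let $\eta_0=a+\cdots\in\C[[a]]$ be the unique solution of the meniscus equation
\begin{equation}\label{eq:men}
\mathcal C(\eta_0)=m^2\eta_0.
\end{equation}
Since $\zeta$ is a primitive $n$-th root of unity, there are a unique polynomial $V(a)$ of degree less than $n$ with $V(0)=0$, and a unique number $\be$, such that
\begin{equation}\label{eq:beta}
2\eta_0+\hat V(\xi+\eta_0)-V(\xi-\eta_0)\equiv2\be a^n\pmod{a^{n+1}}.
\end{equation}

\begin{lemma}\label{lem:beta}
If $n$ is odd, then $\be\ne0$.
\end{lemma}

\begin{proof}
The solution of \eqref{eq:men} has the parametrisation
$$
a=\frac{4z}m\exp\Big(\frac{4z^2}{1-z^2}\Big),\qquad m\eta_0=\frac{4z}{1-z^2}.
$$
Indeed, these formulae give $z\frac d{dz}(\log a\pm m\eta_0)=\big(\frac{1+z}{1-z}\big)^{\pm2}$. It follows that $(1-\eta_0'^2)^{-1/2}=1+\frac12m^2\eta_0^2$, and differentiation yields~\eqref{eq:men}.

Write $mV=\sum_{j=1}^{n-1}c_j(ma/4)^j$ and $E_\pm=z\exp\big(\pm4z/(1\mp z)\big)$. After multiplication by $m$, the congruence \eqref{eq:beta} reads
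\begin{equation}\label{eq:2adic}
\frac{8z}{1-z^2}+\sum_{j=1}^{n-1}c_j\big(\zeta^jE_+^j-E_-^j\big)\equiv2m\Big(\frac4m\Big)^n\be\,z^n\pmod{z^{n+1}}.
\end{equation}

Let $\mathcal A=\Z_{(2)}[\zeta]$, where $\Z_{(2)}$ is the ring of rational numbers with odd denominator. The number $2$ is not a unit in $\mathcal A$. On the other hand, $1-\zeta^j$ is a unit for $0<j<n$, because the product of these numbers is the odd integer~$n$. By Legendre's formula, the $2$-adic valuation of $r!$ is less than $r$ for $r\ge1$. Hence $4^r/r!\in2\mathcal A$, and so $E_\pm\in z+2z^2\mathcal A[[z]]$.

Comparing the coefficients of $z,\dots,z^{n-1}$ in \eqref{eq:2adic}, we see successively that all $c_j$ lie in $8\mathcal A$. The sum over $j$ therefore contributes an element of $16\mathcal A$ to the coefficient of~$z^n$. The first term contributes~$8$, since $n$ is odd. Thus
$$
2m(4/m)^n\be\equiv8\pmod{16\mathcal A},
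$$
and $\be$ cannot be zero.
\end{proof}

Next, let $H=1+b+\cdots\in\C[[b]]$ be the unique solution of the shallow water equation
\begin{equation}\label{eq:H}
H''=m^2(H-1)-\tfrac\ga2\big(H^{-2}-1\big),
\end{equation}
and put $U=1/H$. Recall that the prime acts here as $-nb\,d/db$.

\begin{lemma}\label{lem:H}
We have $[b^m]U^2\ne0$.
\end{lemma}

\begin{proof}
Neither of the two cases below uses the parity of $m$ or~$n$.

\medskip
{\sc Case 1: $n>m$.} The series $r(b)=1-H(-b)=b+\cdots$ satisfies
$$
r''-n^2r=\tfrac\ga2\big((1-r)^{-2}-1-2r\big).
$$
Since $\ga>0$, induction shows that the coefficients of $b,b^2,\dots$ in $r$ are positive. The same is then true for $U(-b)-1=r/(1-r)$. We conclude that
\begin{equation}\label{eq:nz}
[b^j]U^2\ne0\quad\text{and}\quad[b^j](1-U)^2\ne0\qquad\text{for all }j\ge2.
\end{equation}

\medskip
{\sc Case 2: $n<m$.} We first derive a formula that is valid for either order of $m$ and~$n$. Equation~\eqref{eq:H} has the first integral $H'^2=(H-1)^2(m^2+\ga U)$. Hence $s=-H'/(H-1)=n-\frac\ga{2n}b+\cdots$ satisfies
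$$
U=\frac{s^2-m^2}\ga,\qquad s'=-\frac{(s^2-m^2)(s^2-n^2)}{2\ga}.
$$
It follows that the function
$$
R_{m,n}(s)=\Big(\frac{s+n}{s-n}\Big)^m\Big(\frac{s-m}{s+m}\Big)^n
$$
has logarithmic derivative $mn$ with respect to~$\xi$. It is therefore a non-zero constant multiple of $b^{-m}$. By Lagrange inversion, there is a constant $c_{m,n}\ne0$ such that
\begin{equation}\label{eq:Lag}
[b^m]f(U)=c_{m,n}\Res_{s=n}R_{m,n}\,df(U)
\end{equation}
for every polynomial~$f$.

The rational differential $R_{m,n}\,d(U^2)$ has poles only at $n$, $-m$, and~$\infty$. At infinity we have $R_{m,n}=1+cs^{-3}+O(s^{-5})$ for some $c$, while $d(U^2)$ is a multiple of $(s^3-m^2s)\,ds$. So the residue at infinity vanishes.

Let a tilde refer to the problem with $m$ and $n$ interchanged. Then $\tilde U=1-U$ as functions of $s$, and $R_{m,n}(-s)=R_{n,m}(s)$. The residue theorem gives
$$
\Res_{s=n}R_{m,n}\,d(U^2)=-\Res_{s=m}R_{n,m}\,d\big((1-\tilde U)^2\big).
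$$
By \eqref{eq:Lag}, the number $[b^m]U^2$ is thus a non-zero multiple of $[b^n](1-\tilde U)^2$. The interchanged problem belongs to Case~1, and \eqref{eq:nz} finishes the proof.
\end{proof}

\section{The coefficient $\Ga_{M,N}(h)$ near an imaginary depth}\label{sec:8}

Let $M\ge2$. At least one of $M$ and $N$ is odd; we call it $n$, and we call the other one~$m$. Together with Proposition~\ref{prop:rec} and Theorem~\ref{thm:pos}, the next result proves Part~(2) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:pole}
The meromorphic function $\Ga_{M,N}(h)$ has a pole of exact order $m-1$ at $h=i\pi/n$. More precisely,
\begin{equation}\label{eq:lim}
\lim_{\ep\to0}\ep^{m-1}\,\Ga_{M,N}\Big(\frac{i\pi}n+\ep\Big)=\frac{\ga\be}2\,[b^m]U^2\ne0.
\end{equation}
\end{theorem}

\begin{proof}
The right-hand side is non-zero by Lemmas~\ref{lem:beta} and~\ref{lem:H}, so only the equality has to be shown. Put $h=i\pi/n+\ep$ and $\mathcal O=\C[[\ep]]$. Equations \eqref{eq:K} and \eqref{eq:B} are identities over $\Q(e^h)$, and we regard them as identities over $\C((\ep))$. Since $\ka_n=1/\ep+O(\ep)$, while $\ka_m\in\mathcal O$, Equation~\eqref{eq:par} gives
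$$
\la=\ga\ep+O(\ep^2),\qquad g=-m^2+O(\ep).
$$

We replace $b$ by $\ep b$, and we write $w$ for what was previously $w(\xi-i\pi/n)$. The shift by $2\pi i/n$ is the operation $f\mapsto\hat f$. Hence $\eta=a+\ep b+\cdots$, and
\begin{gather}
2\eta+\hat w(\xi+\ep+\eta)-w(\xi-\ep-\eta)=0,\label{eq:K2}\\
\tfrac\la2\big((1+\hat w'(\xi+\ep+\eta))(1+w'(\xi-\ep-\eta))-1\big)+g\eta+\mathcal C(\eta)=Ca^nb^{m-1},\label{eq:B2}
\end{gather}
where $C=m\ep^{m-1}\Ga_{M,N}(h)$. We go through the recursion in three stages, according to the exponent of~$a$. At each stage we use that a linear system over $\mathcal O$ has its solution in $\mathcal O$ if its determinant is non-zero modulo~$\ep$.

\medskip
{\sc Step 1: The monomials $b^l$.} Set $a=0$, and write $\eta|_{a=0}=\ep(H_\ep-1)$. Divide \eqref{eq:K2} by $2\ep$ and \eqref{eq:B2} by~$\ep$. The resulting equations for $H_\ep$ and $w$ have coefficients in $\mathcal O$, and modulo $\ep$ they read
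$$
H_\ep(1+w')=1,\qquad\tfrac\ga2\big((1+w')^2-1\big)-m^2(H_\ep-1)+H_\ep''=0.
$$
At frequency $k$, the linear part of these equations has the matrix
\begin{equation}\label{eq:mat}
\begin{pmatrix}1&k\\k^2-m^2&\ga k\end{pmatrix},\qquad\text{with determinant }k(n^2-k^2).
\end{equation}
The determinant is non-zero for $b^l$ with $l\ge2$. For $l=1$, the coefficient in $H_\ep$ is $1$, and the first equation determines the one in~$w$. Thus $H_\ep$ and $w|_{a=0}$ have coefficients in $\mathcal O$. Modulo $(\ep,b^m)$ they reduce to $H$ and to a polynomial $w_0(b)$ with $1+w_0'=U$.

\medskip
{\sc Step 2: The monomials $a^jb^l$ with $0<j<n$.} Modulo $\ep$, the linear parts of \eqref{eq:K2} and \eqref{eq:B2} at such a monomial are
$$
2\eta_{jl}+(\zeta^j-1)w_{jl}\qquad\text{and}\qquad(k^2-m^2)\eta_{jl}.
$$
Here $\zeta^j\ne1$. Also $k^2\ne m^2$, except for the monomial $a$, whose coefficient in $\eta$ is prescribed. Hence these coefficients lie in $\mathcal O$ as well. Modulo $(\ep,a^n)$, Equation~\eqref{eq:B2} is the meniscus equation, and therefore $\eta\equiv\eta_0$.

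To identify $w$, put $w_1=V+w_0(\xi+V)\in\mathcal R$, and let
$$
Z_+=\xi+\eta_0+\hat V(\xi+\eta_0),\qquad Z_-=\xi-\eta_0+V(\xi-\eta_0).
$$
By \eqref{eq:beta} we have $Z_+-Z_-=2\be a^n$, and clearly $Z_\pm\equiv\xi$ modulo~$a$. Since $\hat w_0=w_0$, it follows that
\begin{multline}\label{eq:defect}
2\eta_0+\hat w_1(\xi+\eta_0)-w_1(\xi-\eta_0)\\
=Z_+-Z_-+w_0(Z_+)-w_0(Z_-)=2\be a^nU
\end{multline}
in $\mathcal R$. Thus $w_1$ solves \eqref{eq:K2} modulo $(\ep,a^n)$, and it equals $w_0$ at $a=0$. These two properties determine it, so $w\equiv w_1$ modulo $(\ep,a^n)$.

\medskip
{\sc Step 3: The monomials $a^nb^l$.} By the first two steps, we can write
$$
\eta=\tilde\eta+\varphi,\qquad w=\tilde w+\ep^{-1}\Omega,
$$
where $\tilde\eta$ and $\tilde w$ have coefficients in $\mathcal O$ and reduce to $\eta_0$ and $w_1$ modulo~$\ep$, and where $\varphi$ and $\Omega$ are multiples of $a^n$ with coefficients in $\C((\ep))$.

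We have $a\varphi=a\Omega=0$ and $\hat\Omega=\Omega$. Therefore \eqref{eq:K2} and \eqref{eq:B2} are inhomogeneous linear equations for $\varphi$ and $\Omega$, whose linear part depends only on the solution at $a=0$. The unknown $\Omega$ enters \eqref{eq:K2} through
$$
\ep^{-1}\big(\Omega(\xi+\ep H_\ep)-\Omega(\xi-\ep H_\ep)\big),
$$
and it enters \eqref{eq:B2} with the factor $\la/\ep$. So the system is defined over $\mathcal O$. By \eqref{eq:defect} and \eqref{eq:men}, its reduction modulo $\ep$ is
\begin{equation}\label{eq:red}
U\varphi+H\Omega'+\be a^nU=0,\qquad\varphi''-m^2\varphi+\ga U\Omega'=Ca^nb^{m-1}.
\end{equation}

The system is triangular with respect to $l$, and its diagonal blocks reduce to \eqref{eq:mat} with $k=n(m-l)$. They are invertible for $l\le m-2$. For $l=m-1$, the coefficient in $\varphi$ lies in $\mathcal O$ because the one in $\eta$ is zero. The two equations then determine the last coefficient of $\Omega$ and the number~$C$. Hence $\varphi$, $\Omega$, and $C$ are all defined over $\mathcal O$. We keep the same letters for their values at $\ep=0$.

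Elimination of $\Omega'$ from \eqref{eq:red} gives
\begin{equation}\label{eq:var}
\varphi''-(m^2+\ga U^3)\varphi\equiv\ga\be a^nU^3+Ca^nb^{m-1}\pmod{b^m}.
\end{equation}
Differentiating \eqref{eq:H}, we see that $H'=-nb+\cdots$ solves the corresponding homogeneous equation. Multiplication of \eqref{eq:var} by $H'$ therefore yields
$$
(H'\varphi'-H''\varphi)'\equiv-\tfrac12\ga\be a^n(U^2)'-nCa^nb^m\pmod{b^{m+1}}.
$$
The monomial $a^nb^m$ has frequency zero, so it does not occur on the left-hand side. Its coefficient on the right-hand side is $\frac12\ga\be\,mn\,[b^m]U^2-nC$. Consequently $C/m=\frac12\ga\be\,[b^m]U^2$, which is~\eqref{eq:lim}.
\end{proof}

\begin{remark}
For $m=2$ and $n=3$ we have $\ga=5$, $\be=-\frac1{12}$, and $[b^2]U^2=\frac{32}9$. Thus $\Ga_{2,3}$ has a simple pole with residue $-\frac{20}{27}$ at $h=i\pi/3$.
\end{remark}

\section{The symmetry of small waves}\label{sec:9}

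It remains to prove Part~(3) of Theorem~\ref{thm:main}. The following criterion is known; see \cite{Se}, and compare~\cite{OS}. We include its short proof.

\begin{lemma}\label{lem:sym}
If $\Ga_{M,N}(h)\ne0$, then every small solution near the $M:N$ resonance is symmetric.
\end{lemma}

\begin{proof}
It suffices to find a translation that makes $A$ and $B$ real. This is trivial if $AB=0$. Otherwise write $A^N\bar B^M=re^{i\vartheta}$ with $r>0$. Since $|\sin j\vartheta|\le j|\sin\vartheta|$, Equation~\eqref{eq:Phi} gives
$$
\frac{\partial\Phi}{\partial\vartheta}=-2r\sin\vartheta\,\big(\Ga_{M,N}(h)+o(1)\big)
$$
as $(A,B,\mu)\to0$. At a small critical point, $A^N\bar B^M$ is therefore real. After a translation, $A$ is real, and hence so is~$B^M$. Further translations by multiples of $\pi/M$ keep $A$ real. As $N$ is invertible modulo $M$, one of them makes $B$ real.
\end{proof}

\begin{theorem}\label{thm:sym}
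There is a countable set $\mathcal E\subset(0,\infty)^2$ such that, for finite $h$ and $(g,h)\notin\mathcal E$, all small solutions of \eqref{eq:WW} are symmetric. For $(g,h)\in\mathcal E$, the numbers $g$ and $e^h$ are algebraic, and the numbers $1/(gh^2)$ and $h/(2\pi)$ are transcendental.
\end{theorem}

\begin{proof}
Fix $g$, $h$, and $\la_0$. If $L$ has no positive integer zero, then $\eta=0$ is the only small solution. If it has exactly one, then every element of the kernel is symmetric. By uniqueness in the Lyapunov--Schmidt reduction, so is every small solution.

In the remaining case, the zeros are $dM$ and $dN$ with $d\ge1$ and coprime $M<N$. Again by uniqueness, all small solutions have period $2\pi/d$. After rescaling, they are solutions near the $M:N$ resonance at depth~$dh$. By Lemma~\ref{lem:sym}, they are symmetric unless $\Ga_{M,N}(dh)=0$.

Let $\mathcal E$ be the set of pairs $(g,h)$ for which this exception occurs for some $d,M,N$. By Theorem~\ref{thm:main}(2), each triple $(d,M,N)$ contributes finitely many values of $h$, all with $e^h$ algebraic. For each of them, $g$ is determined by \eqref{eq:par} with the wave numbers $dM$ and $dN$, and it is algebraic as well.

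By the Hermite--Lindemann theorem, such an $h$ is transcendental, and hence so is $1/(gh^2)$. If $h/\pi$ were algebraic, then $e^h=(-1)^{-ih/\pi}$ would be transcendental by the Gelfond--Schneider theorem, a contradiction. (See \cite{Ba} for both theorems.)
\end{proof}

\section{Some remaining questions}\label{sec:10}

For $M\ge2$, Theorem~\ref{thm:pole} shows that $\Ga_{M,N}$ has finitely many positive zeros, but it does not locate them. In particular, we do not claim that the set $\mathcal E$ is empty. The results of~\cite{MS} for the Whitham equation suggest that it is not.

The theorem also gives no information about the single value $\Ga_{M,N}(\infty)$. On deep water, Theorem~\ref{thm:pos} and Lemma~\ref{lem:sym} yield symmetry near every $1:N$ resonance. We have not been able to decide whether $\Ga_{M,N}(\infty)\ne0$ for all $M\ge2$. By Lemma~\ref{lem:sym}, a positive answer would imply that all small periodic waves on deep water are symmetric, for every value of the surface tension.

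\begin{thebibliography}{99}

\bibitem{Ba} A. Baker, {\em Transcendental Number Theory}, Cambridge University Press, Cambridge, 1975.

\bibitem{BBMM} T. Barbieri, M. Berti, A. Maspero and M. Mazzucchelli, {\em Bifurcation of gravity-capillary Stokes waves with constant vorticity}, arXiv:2501.14353.

\bibitem{CS} B. Chen and P. G. Saffman, {\em Steady gravity-capillary waves on deep water. I. Weakly nonlinear waves}, Stud. Appl. Math. {\bf60} (1979), 183--210.

\bibitem{CN} W. Craig and D. P. Nicholls, {\em Traveling two and three dimensional capillary gravity water waves}, SIAM J. Math. Anal. {\bf32} (2000), 323--359.

\bibitem{Cr} R. P. Creedon, {\em Existence of all Wilton ripples of the Kawahara equation}, arXiv:2411.13508.

\bibitem{Jo} M. C. W. Jones, {\em Small amplitude capillary-gravity waves in a channel of finite depth}, Glasgow Math. J. {\bf31} (1989), 141--160.

\bibitem{LC} T. Levi-Civita, {\em D\'etermination rigoureuse des ondes permanentes d'ampleur finie}, Math. Ann. {\bf93} (1925), 264--314.

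\bibitem{MS} O. M{\ae}hlen and D. Svensson Seth, {\em Asymmetric travelling wave solutions of the capillary-gravity Whitham equation}, arXiv:2312.15343.

\bibitem{OS} H. Okamoto and M. Sh\=oji, {\em The Mathematical Theory of Permanent Progressive Water-Waves}, World Scientific, Singapore, 2001.

\bibitem{RS} J. Reeder and M. Shinbrot, {\em On Wilton ripples, II: Rigorous results}, Arch. Rational Mech. Anal. {\bf77} (1981), 321--347.

\bibitem{Se} D. Svensson Seth, {\em On small-amplitude asymmetric water waves}, arXiv:2405.01315.

\bibitem{TJ} J. F. Toland and M. C. W. Jones, {\em The bifurcation and secondary bifurcation of capillary-gravity waves}, Proc. Roy. Soc. London Ser. A {\bf399} (1985), 391--417.

\bibitem{Wi} J. R. Wilton, {\em On ripples}, Philos. Mag. (6) {\bf29} (1915), 688--700.

\bibitem{Zu} J. A. Zufiria, {\em Symmetry breaking in periodic and solitary gravity-capillary waves on water of finite depth}, J. Fluid Mech. {\bf184} (1987), 183--206.

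\end{thebibliography}
\end{document}
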